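\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}^{d-1}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\coinf}{C_0^\infty}
\newcommand{\CCR}{\mathrm{CCR}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Purity of states induced from a lightcone]{A short proof of the purity of states induced from a lightcone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard states, pure states, bulk-to-boundary correspondence, trace theorem, curved spacetimes}
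\subjclass[2020]{81T20, 35L05, 58J45}

\begin{abstract}
Let $M_0$ be the interior of the future lightcone $C$ of a point in a globally hyperbolic spacetime $M$. G\'erard and Wrochna proved that, if $\dim M\geq 4$, their pure Hadamard states on $C$ induce pure states for the Klein-Gordon field in $M_0$. We give a short proof which does not use the characteristic Cauchy problem. It rests on the support properties of the Green operators, the usual energy estimate and the Sobolev trace theorem. It applies whenever $\dim M\geq 3$, and to every pure gauge invariant quasi-free state on $C$ whose covariances are bounded for the $H^{1/2}$ norm.
\end{abstract}

\maketitle

\section{Introduction}

A state for a free quantum field on a curved spacetime can be obtained by prescribing it on a null boundary and pulling it back to the interior. This method was developed by Moretti \cite{Mo1,Mo2} for asymptotically flat spacetimes and is now a standard source of Hadamard states, see \cite{DMP,G}.

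The pullback is a restriction to a subalgebra, so it could in principle turn a pure state into a mixed one. The main result of G\'erard and Wrochna in \cite{GW1}, their Thm.~8.4, is that this does not happen for the pure Hadamard states which they construct on a lightcone, provided that the spacetime has dimension at least $4$. They left lower dimensions open. The purpose of this paper is to give a simpler proof of their theorem, which covers dimension $3$ as well.

The setting is that of \cite{GW1}. Let $(M,g)$ be a globally hyperbolic spacetime of dimension $d+1$ and signature $(-,+,\dots,+)$. For a fixed $p\in M$ we put
\[
M_0:=I^+(p),\qquad C:=\p J^+(p)\setminus\{p\}.
\]

\begin{hypothesis}\label{hyp}
Some real function $f\in C^\infty(M)$ has the following properties:
\begin{enumerate}
\item $f=0$ and $df\neq0$ on $C$, $df(p)=0$, and $\nabla_a\nabla_bf(p)=-2g_{ab}(p)$;
\item the flow of $\nabla^af$ on $C$ is complete.
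\end{enumerate}
\end{hypothesis}

The flow of $-\nabla^af$ identifies $C$ with the cylinder $\tC:=\rr_s\times\bS_\theta$. We write $H^k(\tC)$ for the Sobolev spaces of the product metric, $\cH(\tC)$ for their intersection, and $D_s=-i\p_s$. The space $\cH(\tC)$ carries the symplectic form $\sigma_C$ given by $i\sigma_C=2D_s$.

Let $P=-\Box_g+V$, with $V\in C^\infty(M)$ real, and let $E$ be its causal propagator. If $\rho$ denotes restriction to $C$ followed by multiplication by the density factor $\beta^{-1}$ defined in \eqref{beta}, then $\rho E$ maps the symplectic space of $P$ in $M_0$ into $(\cH(\tC),\sigma_C)$. A quasi-free state $\omega_C$ on $\CCR(\cH(\tC),\sigma_C)$ with covariances $\lambda^\pm$ thus \emph{induces} a state $\omega_0$ in $M_0$, with covariances $(\rho E)^*\lambda^\pm(\rho E)$. These definitions are recalled in Sects.~\ref{sec:geo} and \ref{sec:bulk}. All quasi-free states are taken to be gauge invariant.

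\subsection*{Summary of results}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and $\dim M\geq3$.
\begin{enumerate}
\item The space $\rho E\,\coinf(M_0)$ is dense in $H^{1/2}(\tC)$, and hence in $|D_s|^{-1/2}L^2(\tC)$.
\item Let $\omega_C$ be a pure quasi-free state on $\CCR(\cH(\tC),\sigma_C)$ such that, for some constant $c$,
\begin{equation}\label{bound}
\overline{w}\cdot(\lambda^++\lambda^-)w\leq c\|w\|^2_{H^{1/2}(\tC)},\qquad w\in\cH(\tC).
\end{equation}
Then the induced state $\omega_0$ is pure.
\end{enumerate}
\end{theorem}

Here $|D_s|^{-1/2}L^2(\tC)$ is the completion of $\cH(\tC)$ for the norm $\||D_s|^{1/2}w\|_{L^2}$.

The states in \cite[Thm.~8.4]{GW1} are the pure states with covariances
\[
\lambda^\pm=(2|D_s|)^{1/2}c^\pm(2|D_s|)^{1/2},\qquad
c^+=\begin{pmatrix}\one+a^*a&a^*(\one+aa^*)^{1/2}\\(\one+aa^*)^{1/2}a&aa^*\end{pmatrix},
\]
and $c^-=c^+-\operatorname{sgn}D_s$. The matrix refers to the splitting of $L^2(\tC)$ by the sign of $D_s$, and $a$ belongs to a class of $L^2$-bounded pseudodifferential operators. Since $c^\pm$ are bounded, \eqref{bound} holds, so Thm.~\ref{main} contains \cite[Thm.~8.4]{GW1}. The Hadamard property of the induced states is a separate result \cite[Thm.~5.3]{GW1}, which we neither use nor reprove.

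\subsection*{Characteristic Cauchy problem}
The proof in \cite{GW1} constructs a finite energy solution with a prescribed trace on $C$. To this end a part of $M$ is embedded in a spatially compact spacetime, the cone is extended to a weakly space-like Lipschitz graph, and H\"ormander's theorem \cite{Ho} on the characteristic Cauchy problem is applied. The resulting space of traces is then identified with a weighted Sobolev space on $\tC$. As noted in \cite{GW1}, the work of B\"ar and Wafo \cite{BW} can replace the first steps. One still relies on the well-posedness of a characteristic problem, and on the analysis of its space of data.

For purity an approximate solution is enough, and there is an explicit one. Take a test function $u$ on $M$ with the desired trace, and write $u=E_-Pu$, where $E_-$ is the advanced Green operator. Cut $Pu$ into three pieces, supported inside the cone, outside it, and in a thin layer around it. The outer piece does not contribute to the trace. The inner piece contributes an element of $\rho E\coinf(M_0)$. The third piece is small in $L^2$, so its contribution is small in $H^1_{\rm loc}(M)$, and its trace is small in $H^{1/2}$. This is the norm that we need. The tip of the cone is handled by Hardy's inequality in $\rr^{d+1}$. In \cite{GW1} that inequality is applied on the $d$-dimensional cone, which accounts for the difference of one dimension.

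The device of extending characteristic data and then correcting the extension by a Green operator, applied to a source cut off along the null hypersurface, is not new. It underlies the existence proofs of Rendall \cite{R} and of B\"ar and Wafo \cite{BW}, see also \cite{L}. The reduction of purity to density is taken from \cite{GW1}, and logarithmic coordinates at a conical point are classical \cite{Ko}. Our contribution is to apply the device to smooth approximations and to estimate the error by the trace theorem, so that no characteristic problem has to be solved.

The same approximation also gives a short proof of the well-posedness result in \cite[Thm.~1.1]{GW1}. We include it as a complement; it plays no role in the proof of Thm.~\ref{main}.

\subsection*{Plan of the paper}
Sect.~\ref{sec:geo} describes the coordinates on $C$. In Sect.~\ref{sec:bulk} we define the bulk-to-boundary map and prove the trace estimate. Thm.~\ref{main} is proved in Sect.~\ref{sec:pure}, and the complement in Sect.~\ref{sec:char}. Appendix~\ref{app} contains the elementary geometric computations. No result of \cite{GW1} is used in the proofs.

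We assume Hypothesis \ref{hyp} and $d\geq2$ throughout. We write $A\lesssim B$ for an inequality up to a constant, and $A\simeq B$ if $A\lesssim B\lesssim A$.

\section{Geometric setup}\label{sec:geo}

\subsection{Causal structure}
We use a few standard facts, see \cite[Chap.~14]{ON} and \cite[App.~A.5]{BGP}. One has $\overline{M_0}=J^+(p)$ and $\p M_0=\overline C=C\cup\{p\}$. For compact $K\subset M$ the sets $J^\pm(K)$ are closed and $J^-(K)\cap J^+(p)$ is compact. By transitivity of the causal relations,
\begin{equation}\label{causal}
J^+(M_0)\subset M_0,\qquad J^-(M\setminus\overline{M_0})\subset M\setminus\overline{M_0}.
\end{equation}

\subsection{Coordinates on the cone}
Take normal coordinates $y=(y^0,\bar y)$ at $p$, associated with an orthonormal frame with $\p_{y^0}$ future directed. By strong causality there is $\epsilon>0$ such that, in the Euclidean ball $\{|y|<2\epsilon\}$, the set $J^+(p)$ is given by $y^0\geq|\bar y|$. Near $p$ we parametrize $C$ by
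\[
y=(r,r\theta),\qquad 0<r\leq\epsilon,\quad\theta\in\bS.
\]
Let $X^a:=-\nabla^af$, and let $\Phi_s$ be its flow on $C$. We denote by $\cA$ the space of functions of $(r,\theta)$ which are smooth on $[0,\epsilon]\times\bS$.

\begin{lemma}\label{coord}
\begin{enumerate}
\item $C$ is a smooth null hypersurface, $X$ is future directed and tangent to its generators, and $(s,\theta)\mapsto\Phi_s(\epsilon,\epsilon\theta)$ is a diffeomorphism from $\tC$ onto $C$.
\item Let $h(s,\theta)$ be the metric induced by $g$ on the spheres $\{s={\rm const}\}$, let $m$ be the round metric, and let $|h|$, $|m|$ be their determinants. Set
\begin{equation}\label{beta}
\beta:=|m|^{1/4}|h|^{-1/4}.
\end{equation}
There are strictly positive $\alpha,b\in\cA$ such that, on $\{s\leq0\}=\{0<r\leq\epsilon\}$,
\[
\p_s=\alpha r\p_r,\qquad r\simeq e^{2s},\qquad\beta^{-1}=r^{(d-1)/2}b.
\]
\item The derivatives $\p_s$, $\p_\theta$ in the coordinates $(s,\theta)$ preserve $r^\gamma\cA$ for each $\gamma\in\rr$.
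\end{enumerate}
\end{lemma}

Here $\p_\theta$ stands for any smooth vector field on $\bS$. The proof is in Appendix~\ref{app:coord}. These are the coordinates of \cite[Sect.~2]{GW1}. Starting the flow from another section of $C$ shifts $s$ by a smooth function of $\theta$, which preserves $D_s$ and all the spaces $H^k(\tC)$.

\section{Bulk-to-boundary correspondence}\label{sec:bulk}

\subsection{Green operators}
The retarded and advanced Green operators $E_\pm:\coinf(M)\to C^\infty(M)$ of $P$ satisfy
\[
PE_\pm v=E_\pm Pv=v,\qquad\supp E_\pm v\subset J^\pm(\supp v),
\]
see \cite[Sect.~3.4]{BGP}, and $E=E_+-E_-$. We need the usual energy estimate in the following form, see \cite{BW} or \cite[Thm.~6.5.3]{DH}: for fixed $\chi\in\coinf(M)$ and a fixed compact set $K$,
\begin{equation}\label{energy}
\|\chi E_-v\|_{H^1(M)}\lesssim\|v\|_{L^2(M)},\qquad v\in\coinf(M),\ \supp v\subset K.
\end{equation}
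Sobolev norms on $M$ refer to an auxiliary Riemannian metric, and are only used for functions supported in a fixed compact set.

By \eqref{causal} the set $M_0$ is causally convex. It is therefore globally hyperbolic, and its Green operators are the restrictions of $E_\pm$. Its symplectic space is
\[
\cY_0:=\coinf(M_0)/P\coinf(M_0),\qquad\overline{v_1}\cdot\sigma_0v_2:=\int_M\overline{v_1}\,Ev_2\,d\mu_g.
\]

\subsection{The boundary map}
We equip $\tC$ with the measure $|m|^{1/2}ds\,d\theta$. With $A:=(1-\p_s^2-\Delta_m)^{1/2}$ we have $\|w\|_{H^k(\tC)}=\|A^kw\|_{L^2(\tC)}$. The boundary symplectic form and the boundary map are
\[
\overline{w_1}\cdot\sigma_Cw_2:=\int_{\tC}(\p_s\overline{w_1}\,w_2-\overline{w_1}\,\p_sw_2)|m|^{1/2}ds\,d\theta,\qquad\rho u:=\beta^{-1}u|_C.
\]
The next proposition is \cite[Prop.~4.2]{GW1}. It is needed in order to define the induced state, and we recall its proof.

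\begin{proposition}\label{sympl}
$\rho E$ is an injective symplectic map from $(\cY_0,\sigma_0)$ to $(\cH(\tC),\sigma_C)$.
\end{proposition}

\begin{proof}
Let $v\in\coinf(M_0)$. By \eqref{causal}, $Ev=-E_-v$ on $C$, and $\supp E_-v\cap\overline{M_0}$ is compact. Hence $\rho Ev$ vanishes for large $s$. For $s\leq0$ it belongs to $r^{(d-1)/2}\cA$, so by Lemma \ref{coord} all its derivatives are $O(e^{(d-1)s})$. Thus $\rho Ev\in\cH(\tC)$. Since $EP=0$, the map $\rho E$ passes to the quotient.

For $v_1,v_2\in\coinf(M_0)$ put $\phi_1=-E_-v_1$, $\phi_2=Ev_2$ and $Y_a=\nabla_a\overline{\phi_1}\,\phi_2-\overline{\phi_1}\,\nabla_a\phi_2$. Then $\nabla_aY^a=\overline{v_1}\,Ev_2$, and Stokes' formula \eqref{stokes} gives
\[
\overline{v_1}\cdot\sigma_0v_2=\int_{\tC}(\p_s\overline{\phi_1}\,\phi_2-\overline{\phi_1}\,\p_s\phi_2)|h|^{1/2}ds\,d\theta=\overline{\rho Ev_1}\cdot\sigma_C\,\rho Ev_2.
\]
In the last step the derivatives of $\beta$ cancel, and $\beta^2|h|^{1/2}=|m|^{1/2}$. Injectivity follows because $\sigma_0$ is non-degenerate.
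\end{proof}

\subsection{The trace estimate}
The factor $\beta^{-1}$ is the right weight for the trace theorem to hold up to the tip of the cone.

\begin{proposition}\label{trace}
For every compact $K\subset M$ one has
\[
\|\rho u\|_{H^{1/2}(\tC)}\lesssim\|u\|_{H^1(M)},\qquad u\in\coinf(M),\ \supp u\subset K.
\]
\end{proposition}

\begin{proof}
If $p\notin K$, then $K\cap C$ is a compact part of a smooth hypersurface, and this is the ordinary trace theorem $H^1_{\rm loc}(M)\to H^{1/2}_{\rm loc}(C)$. Using a cutoff function, we may therefore assume that $K\subset\{|y|<\epsilon\}$.

For $0\leq\tau\leq1$ and $s\leq0$ set
\[
W(\tau,s,\theta):=\beta^{-1}(s,\theta)\,u(y),\qquad y=(\tau r,r\theta),\quad r=r(s,\theta).
\]
This vanishes near $s=0$, and we extend it by zero to $s>0$. Then $W(1,\cdot)=\rho u$. By Lemma \ref{coord}, $W\in C^\infty([0,1];\cH(\tC))$ and
\[
|W|^2+|dW|^2\lesssim r^{d-1}\big(|u(y)|^2+r^2|du(y)|^2\big),
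\]
where $dW$ is the differential in $(\tau,s,\theta)$. The map $(\tau,s,\theta)\mapsto y$ is injective, with
\[
dy=\alpha r^{d+1}|m|^{1/2}d\tau\,ds\,d\theta,\qquad|y|\leq\sqrt2\,r.
\]
Hardy's inequality $\||y|^{-1}u\|_{L^2}\leq\frac{2}{d-1}\|du\|_{L^2}$ holds in $\rr^{d+1}$ since $d\geq2$. It yields
\[
\|W\|^2_{H^1([0,1]\times\tC)}\lesssim\int_{\rr^{d+1}}\big(|y|^{-2}|u|^2+|du|^2\big)dy\lesssim\|u\|^2_{H^1(M)}.
\]
Finally, with norms and scalar products in $L^2(\tC)$,
\begin{align*}
\|\rho u\|^2_{H^{1/2}(\tC)}&=\int_0^1\p_\tau\big[\tau\,(W|AW)\big]d\tau\\
&\leq\int_0^1\big(\|W\|+2\|\p_\tau W\|\big)\|AW\|\,d\tau\lesssim\|W\|^2_{H^1([0,1]\times\tC)}.\qedhere
\end{align*}
\end{proof}

\section{Pure states in $M_0$}\label{sec:pure}

\subsection{A criterion for purity}
Let $(\cY,\sigma)$ be a complex symplectic space. A quasi-free state $\omega$ on $\CCR(\cY,\sigma)$ is determined by its covariances, which are hermitian forms $\lambda^\pm\geq0$ with $\lambda^+-\lambda^-=i\sigma$. Put $\|w\|_\omega^2:=\overline w\cdot(\lambda^++\lambda^-)w$. The Cauchy--Schwarz inequality gives $|\overline w\cdot\sigma z|\leq\|w\|_\omega\|z\|_\omega$, so in particular $\|\cdot\|_\omega$ is a norm. By a standard criterion (\cite{KW}, see \cite[Prop.~2.1]{GW2} for the complex form), $\omega$ is pure if and only if
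\begin{equation}\label{crit}
\|w\|_\omega=\sup_{z\in\cY\setminus\{0\}}\frac{|\overline w\cdot\sigma z|}{\|z\|_\omega}\qquad\text{for all }w\in\cY.
\end{equation}
The supremum does not change if $z$ is restricted to a $\|\cdot\|_\omega$-dense subspace. Hence a pure quasi-free state remains pure on the CCR algebra of any such subspace.

\subsection{Approximation by interior solutions}

\begin{lemma}\label{approx}
Let $u\in\coinf(M)$. There are $v_k\in\coinf(M_0)$ and $e_k\in\coinf(M)$, all supported in $\supp u$, such that $e_k\to0$ in $L^2(M)$ and
\[
u-Ev_k=E_-e_k\quad\text{on }\overline C.
\]
\end{lemma}

\begin{proof}
Choose smooth functions $0\leq\chi_k\leq1$, equal to $1$ near $\overline C$ and tending to $0$ pointwise on $M\setminus\overline C$. Since $\overline C=\p M_0$, the functions
\[
v_k:=-\one_{M_0}(1-\chi_k)Pu,\qquad v_k':=\one_{M\setminus M_0}(1-\chi_k)Pu
\]
belong to $\coinf(M_0)$ and $\coinf(M\setminus\overline{M_0})$ respectively. The set $\overline C$ has measure zero, so $e_k:=\chi_kPu$ tends to $0$ in $L^2(M)$ by dominated convergence. We have
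\[
u=E_-Pu=-E_-v_k+E_-v_k'+E_-e_k.
\]
By \eqref{causal}, both $E_-v_k'$ and $E_+v_k$ vanish on $\overline C$. Hence $u=Ev_k+E_-e_k$ there.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $w\in\coinf(\tC)$. Since $C$ is a smooth hypersurface, $\beta w$ extends to some $u\in\coinf(M)$, and $\rho u=w$. Take $v_k,e_k$ from Lemma \ref{approx}, and choose $\chi\in\coinf(M)$ equal to $1$ on the compact set $J^-(\supp u)\cap J^+(p)$. Then $w-\rho Ev_k=\rho(\chi E_-e_k)$. By Prop.~\ref{trace} and \eqref{energy},
\[
\|w-\rho Ev_k\|_{H^{1/2}(\tC)}\lesssim\|\chi E_-e_k\|_{H^1(M)}\lesssim\|e_k\|_{L^2(M)}\longrightarrow0.
\]
As $\coinf(\tC)$ is dense in $H^{1/2}(\tC)$ and $|D_s|\leq A$, this proves (1).

By Prop.~\ref{sympl}, $\rho E$ identifies $\omega_0$ with the restriction of $\omega_C$ to the CCR algebra of the subspace $\rho E\cY_0\subset\cH(\tC)$. By (1) and \eqref{bound}, this subspace is dense for $\|\cdot\|_{\omega_C}$. Hence $\omega_0$ satisfies \eqref{crit}, which proves (2). \qed

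\begin{remark}
If $\dim M=2$, the definition of the induced state already breaks down. In two-dimensional Minkowski space with $V=0$, the function $\rho Ev$ tends to $-\frac12\int v$ as $s\to-\infty$, so in general it is not in $L^2(\tC)$.
\end{remark}

\section{A complement on the characteristic Cauchy problem}\label{sec:char}

We now recover \cite[Thm.~1.1]{GW1} from Lemma \ref{approx}. Let $\Sigma$ be a smooth space-like Cauchy surface with $p\in I^-(\Sigma)$ and future unit normal $n$. Put
\[
\Sigma_0:=\Sigma\cap M_0,\qquad C_0:=\overline C\cap I^-(\Sigma),\qquad M_1:=M_0\cap I^-(\Sigma).
\]
These sets are relatively compact, and $\Sigma_0$, $C_0$ have the common smooth boundary $\Sigma\cap C$. We view $\overline C$ as a smooth manifold, with $\bar y$ as a chart near $p$. This defines $H^1(C_0)$, and $H^1_0(C_0)$ as the closure of $\coinf(C_0)$. Smooth functions on $M$ restrict to locally Lipschitz functions on $\overline C$.

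For $F\in H^1_0(\Sigma_0)\oplus L^2(\Sigma_0)$, extended by zero to $\Sigma$, let $TF$ be the trace on $C_0$ of the solution of $P\phi=0$ with Cauchy data $(\phi,\p_n\phi)|_\Sigma=F$.

\begin{theorem}\label{goursat}
The map $T:H^1_0(\Sigma_0)\oplus L^2(\Sigma_0)\to H^1_0(C_0)$ is a homeomorphism. As $\Sigma$ varies, the functions $\beta^{-1}TF$ with $F\in\coinf(\Sigma_0)^2$, extended by zero to $\tC$, form a dense subset of $|D_s|^{-1/2}L^2(\tC)$.
\end{theorem}

In the second statement $\Sigma$ has to vary, as it does in the proof in \cite{GW1}, because for fixed $\Sigma$ all these functions are supported in $C_0$.

We use the classical comparison of energies, as in \cite{Ho}. It is proved in Appendix~\ref{app:flux}.

\begin{lemma}\label{flux}
For $\phi\in C^\infty(M)$ put $\cE(\phi):=\|\phi\|^2_{H^1(\Sigma_0)}+\|\p_n\phi\|^2_{L^2(\Sigma_0)}$. Then
\[
\|\phi\|^2_{H^1(C_0)}\lesssim\cE(\phi)+\|P\phi\|^2_{L^2(M_1)},\qquad
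\cE(\phi)\lesssim\|\phi\|^2_{H^1(C_0)}+\|P\phi\|^2_{L^2(M_1)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{goursat}]
If $F\in\coinf(\Sigma_0)^2$, the solution is smooth and vanishes near $\Sigma\cap C$, by finite propagation speed. Hence $TF\in H^1_0(C_0)$, and $\|TF\|\simeq\|F\|$ by Lemma \ref{flux}. The solution depends continuously on $F$ in $H^1_{\rm loc}(M)$, so this extends to all $F$. Thus $T$ is an isomorphism onto a closed subspace of $H^1_0(C_0)$.

It remains to see that the range is dense. Any $w\in\coinf(C_0)$ is the restriction of some $u\in\coinf(I^-(\Sigma))$; near $p$ one extends $w$ independently of $y^0$. Take $v_k,e_k$ from Lemma \ref{approx}. Both $E_-v_k$ and $E_-e_k$ vanish near $\Sigma$. The Cauchy data $F_k$ of $Ev_k$ are therefore supported in $J^+(\supp v_k)\cap\Sigma$, which is a compact subset of $\Sigma_0$. By Lemma \ref{flux},
\[
\|w-TF_k\|_{H^1(C_0)}=\|E_-e_k\|_{H^1(C_0)}\lesssim\|e_k\|_{L^2(M)}\longrightarrow0.
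\]

Finally, if $v\in\coinf(M_0)$ and $\supp v\subset I^-(\Sigma)$, the same support argument shows that $\rho Ev=\beta^{-1}TF$ with $F\in\coinf(\Sigma_0)^2$. The second statement thus follows from Thm.~\ref{main}~(1).
\end{proof}

\appendix
\section{}\label{app}

\subsection{Proof of Lemma \ref{coord}}\label{app:coord}
As an open part of the boundary of a future set, $C$ is an achronal topological hypersurface. It lies in the smooth hypersurface $\{f=0,\ df\neq0\}$, so it is open in the latter by invariance of domain. Every point of $C$ is joined to $p$ by a null geodesic contained in $\overline C$. The tangent spaces of $C$ therefore contain null vectors but no time-like ones. Hence $C$ is null, and its normal $X$ is tangent to these geodesics. Near $p$ they are the rays $r\mapsto(r,r\theta)$.

Hypothesis \ref{hyp} gives $X(y)=2y+O(|y|^2)$. Along the rays we thus have $X=\alpha r\p_r$, where
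\[
\alpha(r,\theta):=r^{-1}X^0(r,r\theta)\in\cA,\qquad\alpha(0,\theta)=2.
\]
Since $X$ does not vanish on $C$, we have $\alpha>0$, and $X$ is future directed on $C$.

Each orbit of $X$ in $C$ contains one of the rays, and so meets $S:=\{r=\epsilon\}$. It does so only once, because the backward orbit of a point of $S$ stays in $\{r<\epsilon\}$. As $X$ is complete and transverse to $S$, this proves (1).

Integrating along the rays, we find
\[
s=-\int_r^\epsilon\frac{dr'}{r'\alpha(r',\theta)}=\tfrac12\ln r+\ell(r,\theta),\qquad\ell\in\cA.
\]
Hence $r\simeq e^{2s}$, and
\[
\p_s=\alpha r\p_r,\qquad\p_\theta|_s=\p_\theta|_r-(\p_\theta\ell)\,\alpha r\p_r.
\]
This implies (3).

Since $\p_r$ is orthogonal to $TC$, the metric $h$ can be computed with the vectors $\p_\theta|_r$. These are $r$ times tangent vectors of the unit sphere, and $g(p)$ is the Minkowski metric. So $r^{-2}h$ is smooth up to $r=0$, where it equals $m$. Taking determinants completes the proof of (2). \qed

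\subsection{Stokes' formula}
Extend $(s,\theta)$ smoothly off $C$ and use $(f,s,\theta)$ as local coordinates. On $C$ the vector $\p_s=X$ is orthogonal to $TC$, and $g(\p_f,\p_s)=-1$. Therefore $|\det g|=|h|$ on $C$. Since $X$ is future directed, $f$ is positive on the side of $M_0$. The outward flux of a vector field $Y$ through $C$ is thus the integral of $-Yf=g(Y,X)$ against $d\nu:=|h|^{1/2}ds\,d\theta$.

The boundary of $M_0$ is Lipschitz, and smooth away from $p$. For smooth $Y$ with $\supp Y\cap\overline{M_0}$ compact, the divergence theorem therefore reads
\begin{equation}\label{stokes}
\int_{M_0}\nabla_aY^a\,d\mu_g=\int_Cg(Y,X)\,d\nu.
\end{equation}

\subsection{Proof of Lemma \ref{flux}}\label{app:flux}
We may assume that $\phi$ is real. Let $t$ be a smooth function on $M$ such that $N:=-\nabla t$ is time-like and future directed. Set
\[
Q_{ab}:=\nabla_a\phi\nabla_b\phi-\tfrac12g_{ab}(\nabla^c\phi\nabla_c\phi+\phi^2).
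\]
Then $\nabla^aQ_{ab}=(\Box_g\phi-\phi)\nabla_b\phi$, and $Q(N,N)\simeq\phi^2+|d\phi|^2$ on $M_1$. Hence $R:=-\nabla_a(Q^{ab}N_b)$ satisfies $|R|\leq c\,(Q(N,N)+|P\phi|^2)$ on $M_1$, with $c$ independent of $\phi$. For $\kappa\in\rr$, the divergence theorem on $M_1$ for the field $-e^{\kappa t}Q^{ab}N_b$ gives
\[
\int_{M_1}e^{\kappa t}\big(\kappa Q(N,N)+R\big)d\mu_g=\int_{\Sigma_0}e^{\kappa t}Q(N,n)\,d\sigma-\int_{C_0}e^{\kappa t}Q(N,X)\,d\nu,
\]
where $d\sigma$ is the induced measure on $\Sigma$. The integral over $\Sigma_0$ is $\simeq\cE(\phi)$. If the integral over $C_0$ is $\simeq\|\phi\|^2_{H^1(C_0)}$, the two inequalities follow by taking $\kappa=c$ and $\kappa=-c$.

To check this last point, let $\hat N$ be the unit vector along $N$. Write $X=\mu L$, with $\mu>0$ and $g(L,\hat N)=-1$, and let $Z_1,\dots,Z_{d-1}$ be an orthonormal basis of $\{\hat N,L\}^\perp$. Then
\[
2Q(\hat N,L)=(L\phi)^2+\sum_j(Z_j\phi)^2+\phi^2.
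\]
The vectors $L/\sqrt2,Z_1,\dots,Z_{d-1}$ form an orthonormal basis of $TC$ for the Riemannian metric $g_{ab}+2\hat N_a\hat N_b$. This settles the claim away from $p$. Near $p$ the restriction of this metric to $C$ is uniformly equivalent to $d\bar y^2$. Moreover $\mu\simeq r$ and $d\nu\simeq r^{-1}d\bar y$ by Lemma \ref{coord}, so $\mu\,d\nu\simeq d\bar y$, as required. \qed

\end{document}
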